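# A Null Test of CP in W Plus Jet Production at a Proton–Proton Collider

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct observables that test CP in $W^\pm$ plus one jet production at the LHC, although the $pp$ initial state is not CP symmetric. The parton distributions and the QCD rescattering phases cancel in these observables without being calculated. The cancellation is exact at the first order at which the phases appear. With a veto on extra radiation it holds for every term of the standard leading-power factorization formula. We give flavor-diagonal dimension-eight operators that generate the observables. For one of them we obtain the signal in closed form, independent of the parton distributions.

## 1. Introduction

Whether CP is violated by interactions beyond the Standard Model is an open question, and high energy collisions offer a direct way to address it. The LHC has now measured the complete lepton angular distribution in $W^+$ and in $W^-$ production [1]. It is natural to ask whether such data can be turned into a test of CP.

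Dawson and Valencia [2] showed how to do this at a $p\bar p$ collider, where $W^+$ and $W^-$ production are CP conjugate reactions. They estimated that about $10^6$ events would probe new physics at the TeV scale. Their comparison fails in $pp$ collisions. One can still measure T-odd triple products, but QCD rescattering generates these too [3], at the level of 5–10% [4]. In the closest study of the LHC case, Li and Valencia [5] concluded that comparing the two charges is not a realistic way to separate the effects. They found that CP violation could be probed only as a correction to precisely known QCD phases, and that the relevant operator must change flavor.

In this paper we remove both restrictions. We use the narrow width approximation, take the light quarks and leptons to be massless, and work at leading twist. Our results are the following.

- CP invariance implies relations among $pp\to W^\pm+{\rm jet}$ distributions that contain no parton distributions and no calculated amplitudes. In QCD they reduce to the equality of simple ratios for the two charges, Eq. (11).

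- Two CP-odd dimension-eight operators violate these relations without tree-level flavor changing neutral currents. One is equivalent to the operator of Ref. [2]. Its signal, Eq. (21), is independent of the parton distributions.

- That signal comes from an interference term absent from Ref. [2]. The corresponding partonic asymmetry grows as $p_T^3$, and we bound it from below.

T-odd coefficients in the neutral current process have recently been used to constrain CP-odd operators [6]. These coefficients also receive QCD contributions. Genuinely CP-odd observables for $pp$ collisions were discussed in Ref. [7] using $q\bar q$ and $gg$ subprocesses, whereas the difficulty here is the $qg$ subprocess. We borrow two familiar ideas: tagging the quark direction with the boost of the final state [8], and viewing event samples as mixtures of a few universal distributions [9].

All our results are analytic. We assume that the data have been corrected for acceptance, and we do not model a detector.

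## 2. $pp\to W^\pm X\to\ell^\pm\nu X$

We first fix the notation and explain why a jet is needed. Partons $a$ and $b$ come from the protons moving along $+\hat z$ and $-\hat z$. We write $s=(p_a+p_b)^2$, $Y=\frac12\ln(x_a/x_b)$ and $M=M_W$. The unit vector $\vec n$ is the direction of the *antilepton* ($\ell^+$ or $\bar\nu$) in the $W$ rest frame. The labels $q,\bar q$ mean an up-type quark and a down-type antiquark for $W^+$, and a down-type quark and an up-type antiquark for $W^-$.

At lowest order, helicity conservation gives

$$
\frac{d\sigma^\pm}{dY\,d\Omega}=L^\pm_{q\bar q}(Y)(1-n_z)^2+L^\pm_{\bar qq}(Y)(1+n_z)^2, \tag{1}
$$

where the $L$'s are parton luminosities with constants absorbed. The four-fermion operator of Ref. [2] multiplies Eq. (1) by a factor $1\mp\epsilon$. In $p\bar p$ collisions this is observable because $L^+$ and $L^-$ are related by CP. In $pp$ collisions they are independent functions, which can absorb the factor.

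A test that uses no information on the luminosities must therefore compare shapes. The shapes in Eq. (1) are fixed by helicity, so we turn to events with a jet.

## 3. $pp\to W^\pm+1\ {\rm jet}\to\ell^\pm\nu+1\ {\rm jet}$

Let $p_j$ be the jet momentum and define

$$
t=(p_a-p_j)^2,\qquad u=(p_b-p_j)^2,\qquad \bar s=s-M^2=-t-u,\qquad p_T^2=tu/s .
$$

We take $\hat y$ along $\hat z\times\vec p_j$. In the $W$ rest frame the three parton momenta lie in the $xz$ plane. A quantity is T-odd if it changes sign under $n_y\to-n_y$.

There are six channels, $c=qg,\ \bar qg,\ gq,\ g\bar q,\ q\bar q,\ \bar qq$. Our starting point is

$$
\sigma^\pm(Y)\equiv\frac{d\sigma^\pm}{ds\,dY\,dt\,d\Omega}=\sum_c L^\pm_c(s,Y)\,h^\pm_c(s,t,\vec n). \tag{2}
$$

The luminosities include the sum over flavors with weights $|V_{ij}|^2$. We use only one property of them, which holds because the beams are identical:

$$
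L^\pm_{ab}(s,-Y)=L^\pm_{ba}(s,Y). \tag{3}
$$

**Validity of Eq. (2).** For inclusive events, Eq. (2) holds for each angular moment at the first order at which that moment appears. For T-even moments this is the Born approximation. For T-odd moments in QCD it is order $\alpha_s^2$. The tree-level two-parton contribution at that order has no absorptive part, so it is even under reflection in the $xz$ plane. Only the one-loop term with Born kinematics remains [3].

To go further, we weight each event by $e^{-\mathcal T_1/\omega}$ with $\omega\ll p_T$. Here $\mathcal T_1$ is the one-jettiness, defined in the frame where the $W$ plus jet system has zero rapidity. The standard leading-power factorization formula is [10]

$$
\frac{d\sigma}{d\Phi\,d\mathcal T_1}=\sum_cH_c(\Phi)\!\int\! dt_a\,dt_b\,ds_J\,B_a(t_a,x_a)B_b(t_b,x_b)J_c(s_J)\,
S_c\!\left(\mathcal T_1-\frac{t_a+t_b}{\sqrt s}-\frac{s_J}{2E_j}\right), \tag{4}
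$$

where $\Phi$ is the Born phase space. The hard function $H_c$ contains the hard virtual corrections, including their absorptive parts.

The weight turns the convolution into a product of Laplace transforms. In our frame $H_c$, $J_c$ and $S_c$ do not depend on $Y$, and their product defines $h_c$. The two beam functions are transformed at the same value of the Laplace variable, $1/(\sqrt s\,\omega)$. Their product defines an $L_c$ that is independent of $t$ and $\vec n$ and obeys Eq. (3). Every term of Eq. (4) thus has the form of Eq. (2).

Equation (4) is complete at leading power through relative order $\alpha_s^2$, where it underlies the NNLO calculation of this process [11]. Glauber exchange modifies it beyond two loops [12]. We make no claim about those additional terms.

**Consequences of CP.** A CP transformation replaces $c$ by the channel $\bar c$ with $q\leftrightarrow\bar q$, and reverses all momenta. An $\ell^+$ along $\vec n$ becomes an $\ell^-$ along $-\vec n$, so the new antilepton is again along $\vec n$. A rotation by $\pi$ about $\hat y$ restores the parton momenta. CP invariance therefore requires

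$$
h^-_{\bar c}(\vec n\,')=h^+_c(\vec n),\qquad \vec n\,'\equiv(-n_x,n_y,-n_z). \tag{5}
$$

For $\eta=\pm1$, Eqs. (2) and (3) give

$$
\sigma(Y)+\eta\,\sigma(-Y)=\sum_{ab=qg,\ \bar qg,\ q\bar q}(L_{ab}+\eta L_{ba})(h_{ab}+\eta h_{ba}). \tag{6}
$$

Fix $s$ and $\eta$. Define a sample by a charge and an interval of positive $Y$. Let $\Sigma_\alpha(t,\vec n)$ be Eq. (6) integrated over sample $\alpha$, and evaluated at $\vec n\,'$ if the charge is negative. By Eq. (5), the samples of both charges are combinations of the same three functions. Hence, for any four samples and any four weights $\phi_\beta(t,\vec n)$,

$$
\det\left[\int dt\,d\Omega\ \phi_\beta\,\Sigma_\alpha\right]=0. \tag{7}
$$

This relation involves only measured distributions. It holds for any CP conserving dynamics of the form of Eq. (2), however large the absorptive phases. We prove a converse in Section 4.

**Two ratios.** QCD allows a much simpler test. It is flavor blind, so exchanging $u\leftrightarrow d$ and $\nu\leftrightarrow\ell$ gives $h^+_c=h^-_c$. Together with Eq. (5), this implies that for each charge

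$$
h_{\bar c}(\vec n\,')=h_c(\vec n). \tag{8}
$$

Let the superscripts $e$ and $o$ denote the parts even and odd under $\vec n\to\vec n\,'$. Equation (8) says that $h^e_{\bar c}=h^e_c$ and $h^o_{\bar c}=-h^o_c$.

Now take the even part of Eq. (6) with $\eta=-1$, and the odd part with $\eta=+1$. In both cases the annihilation channel cancels and the other two channels combine:

$$
\sigma^{\pm,e}(Y)-\sigma^{\pm,e}(-Y)=\left(L^\pm_{qg}+L^\pm_{\bar qg}-L^\pm_{gq}-L^\pm_{g\bar q}\right)\left(h^e_{qg}-h^e_{gq}\right), \tag{9}
$$

$$
\sigma^{\pm,o}(Y)+\sigma^{\pm,o}(-Y)=\left(L^\pm_{qg}-L^\pm_{\bar qg}+L^\pm_{gq}-L^\pm_{g\bar q}\right)\left(h^o_{qg}+h^o_{gq}\right). \tag{10}
$$

Each right-hand side is a *single* luminosity times a function common to both charges. The luminosity cancels in any ratio of two moments. With $\langle\ \rangle_\pm$ denoting the average over $W^\pm$ events at fixed $s$, we define

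$$
\begin{aligned}
\mathcal R_1&=\frac{\langle{\rm sgn}Y\ n_y\rangle_+}{\langle{\rm sgn}Y\ {\rm sgn}(t-u)\rangle_+}-\frac{\langle{\rm sgn}Y\ n_y\rangle_-}{\langle{\rm sgn}Y\ {\rm sgn}(t-u)\rangle_-},\\[6pt]
\mathcal R_2&=\frac{\langle n_y\ \vec n\cdot\vec v\rangle_+}{\langle\vec n\cdot\vec w\rangle_+}-\frac{\langle n_y\ \vec n\cdot\vec v\rangle_-}{\langle\vec n\cdot\vec w\rangle_-}.
\end{aligned} \tag{11}
$$

Here $\vec v$ and $\vec w$ are vectors in the $xz$ plane that depend only on $s$ and $t$, for example $\vec p_a-\vec p_b$ and $\vec p_j$ in the $W$ rest frame. The numerators cover all three T-odd angular coefficients: $A_7$ in $\mathcal R_1$, and $A_5$ and $A_6$ in $\mathcal R_2$.

Equations (9) and (10) give our main result:

> *Whenever Eq. (2) holds, QCD gives $\mathcal R_1=\mathcal R_2=0$, for arbitrary parton distributions and arbitrary rescattering phases. Each of the four ratios is also unchanged by any cut on $|Y|$.*

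Each ratio is of order $\alpha_s$. This order cancels in the differences even for inclusive events. With the veto, and at leading power in $\omega/p_T$, order $\alpha_s^2$ cancels as well, together with all higher orders contained in Eq. (4).

Electroweak corrections break the $u\leftrightarrow d$ symmetry and can leave a remainder of order $\alpha$ in Eq. (11), which we have not computed. Equation (7) does not use that symmetry.

**The neutrino.** The component $n_y$ follows from transverse momenta alone. However, $s$, $t$ and $Y$ require the $W$ rapidity $y_W$, which has a twofold ambiguity in each event. We now show that the ambiguity does not affect the determination of the distribution.

Fix the observed hadrons, and hence the $W$ transverse momentum $q_T$. The distribution $m(y_W,\vec n)$ is a polynomial of degree two in $\vec n$, because the $W$ has spin one. Consider $W^+$, with Collins–Soper axes and $\hat x$ along $\vec q_T$; the $W^-$ case follows from $\vec n\to-\vec n$. One observes $n_x$, $n_y$ and the lepton rapidity $y_W\pm\delta$, where

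$$
e^{2\delta}=\frac{\sqrt{M^2+q_T^2}+q_Tn_x+M|n_z|}{\sqrt{M^2+q_T^2}+q_Tn_x-M|n_z|}.
$$

Suppose two distributions give the same observed events, and let $\tilde m(k,\vec n)$ be the Fourier transform in $y_W$ of their difference. With $\vec n_\pm=(n_x,n_y,\pm|n_z|)$,

$$
\tilde m(k,\vec n_+)\,e^{ik\delta}+\tilde m(k,\vec n_-)\,e^{-ik\delta}=0 . \tag{12}
$$

Along a meridian with polar angle $\theta$, both $\tilde m(k,\vec n_\pm)$ and $e^{2\delta}$ are rational functions of $e^{i\theta}$. Unless $\tilde m$ vanishes on the meridian, Eq. (12) makes $(e^{2\delta})^{ik}$ rational too.

But $e^{2\delta}$ is not constant, so it has a zero of some order $r\ge1$ on the Riemann sphere. Circling this zero multiplies $(e^{2\delta})^{ik}$ by $e^{-2\pi kr}$, which differs from 1 for real $k\ne0$. Thus $\tilde m=0$ for $k\neq0$, and by continuity for all $k$. The observed events therefore determine $m$, and with it Eqs. (7) and (11).

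## 4. $qg\to W^\pm q'$ and $q\bar q'\to W^\pm g$

We now give an interaction that violates these relations. Let $\mathcal G=\gamma^\alpha\gamma^\beta G^A_{\alpha\beta}T^A$ and $D_\mu=\partial_\mu+ig_sG_\mu-\frac i2g\,\tau^IW^I_\mu+\dots$. Consider the gauge invariant dimension-eight Lagrangian

$$
\mathcal L_8=-\frac{g_s}{4v^2\Lambda^2}\,(H^\dagger\tau^ID_\mu H)\ \bar Q_L\tau^I\left(\kappa_1\mathcal G\gamma^\mu+\kappa_2\gamma^\mu\mathcal G\right)Q_L+{\rm h.c.}, \tag{13}
$$

summed over generations with equal coefficients. Operators of this class appear in the bases of Ref. [13], but were not considered in Ref. [5]. The unit flavor matrix keeps the neutral currents diagonal in the mass basis. We normalize $\Lambda$ as in Ref. [2], so the dimension-eight scale is $\sqrt{v\Lambda}$.

In unitary gauge, the identity $\tau^I_{ik}\,H^\dagger\tau^IDH=2(DH)_iH^\dagger_k-\delta_{ik}H^\dagger DH$ gives the charged current

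$$
\mathcal L=\frac g{\sqrt2}W^+_\mu\,\bar u_L\left[\gamma^\mu+\frac{ig_s}{4\Lambda^2}\left(\kappa_1\mathcal G\gamma^\mu+\kappa_2\gamma^\mu\mathcal G\right)\right]d_L+{\rm h.c.}, \tag{14}
$$

where we include the Standard Model term and suppress the CKM matrix. The term shown describes $W^-$ production. Its conjugate has $(\kappa_1,\kappa_2)\to(\kappa_2^*,\kappa_1^*)$. We keep the CP-odd parts,

$$
\kappa_1=i(\lambda-\lambda'),\qquad\kappa_2=i(\lambda+\lambda'),
$$

so that $W^+$ production follows from $\lambda\to-\lambda$ at fixed $\lambda'$.

The operator of Ref. [2] adds $(\tilde\kappa/\Lambda^2)\,D_\alpha\bar u_L\gamma^\mu D^\alpha d_L$ to the current. The equation of motion $D^2d_L=-\frac i2g_s\mathcal G\,d_L$ and its conjugate give

$$
2D_\alpha\bar u_L\gamma^\mu D^\alpha d_L=\partial^2(\bar u_L\gamma^\mu d_L)+\tfrac i2g_s\,\bar u_L\{\mathcal G,\gamma^\mu\}d_L .
$$

For an on-shell $W$ the first term only rescales the Standard Model amplitude. That operator therefore corresponds to $\lambda'=0$ and $\lambda={\rm Im}\,\tilde\kappa$, up to a sign convention.

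**Amplitudes.** Take all momenta outgoing. Label the quark, antiquark, gluon, lepton and antilepton by $1,\dots,5$, and let $s_{ik}=2k_i\cdot k_k$. Write $F=(\gamma\cdot\varepsilon)(\gamma\cdot k_3)$, where $\varepsilon$ is the gluon polarization. With couplings and color removed, the three diagrams sum to

$$
\bar u_1\left[\left(\frac{2\varepsilon\cdot k_1}{s_{13}}-\frac{2\varepsilon\cdot k_2}{s_{23}}\right)\gamma^\mu+\left(\frac1{s_{13}}+\frac{\kappa_1}{2\Lambda^2}\right)F\gamma^\mu+\left(\frac1{s_{23}}+\frac{\kappa_2}{2\Lambda^2}\right)\gamma^\mu F\right]P_Lv_2 .
$$

In the spinor conventions of Ref. [14], $F=\sqrt2\,|3][3|$ for positive gluon helicity and $F=-\sqrt2\,|3\rangle\langle3|$ for negative helicity. We choose the reference momenta $k_1$ and $k_2$ respectively, and contract with the lepton current $\langle4|\gamma_\mu|5]$. This gives

$$
\begin{aligned}
\mathcal A_+&=2\sqrt2\,\frac{\langle14\rangle^2[45]}{\langle13\rangle\langle23\rangle}\left(1-\frac{\kappa_2\,s_{23}}{2\Lambda^2}\,\frac{\langle13\rangle[35]\langle54\rangle[41]}{s_{14}M^2}\right),\\[4pt]
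\mathcal A_-&=2\sqrt2\,\frac{[25]^2\langle54\rangle}{[13][23]}\left(1-\frac{\kappa_1\,s_{13}}{2\Lambda^2}\,\frac{[23]\langle34\rangle[45]\langle52\rangle}{s_{25}M^2}\right).
\end{aligned} \tag{15}
$$

The two four-spinor products are chiral traces. Their imaginary parts are $-2E$ and $+2E$, where $E=\det(k_1,k_2,k_3,k_4)$ with components ordered $(0,x,y,z)$. To first order in the new couplings,

$$
\sum|\mathcal A|^2=\frac{8M^2}{|s_{13}s_{23}|}\left[s_{14}^2+s_{25}^2-\frac{2E}{\Lambda^2M^2}\left({\rm Im}\,\kappa_2\ s_{23}s_{14}-{\rm Im}\,\kappa_1\ s_{13}s_{25}\right)\right]. \tag{16}
$$

Each channel identifies $(1,2,3)$ with a permutation of $(a,b,j)$, whose sign we call $\epsilon_c$. For $qg$ it is $(j,a,b)$, with $\epsilon_c=1$. For $gq$ it is $(j,b,a)$, with $\epsilon_c=-1$. Evaluating the determinant in the parton center of mass frame gives $E=\epsilon_c\,s\,p_TMn_y/4$.

Let $\xi_i$ be the cosine of the angle between $\vec n$ and the direction of motion of parton $i$ in the $W$ rest frame. Define $X_i=2k_i\cdot p_W$, so that $X_1=s_{23}-M^2$ and $X_2=s_{13}-M^2$. Then $s_{14}=X_1(1+\xi_1)/2$ and $s_{25}=X_2(1-\xi_2)/2$, and

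$$
\begin{aligned}
h^-_c=\frac{\mathcal N}{|s_{13}s_{23}|}\Big\{&X_1^2(1+\xi_1)^2+X_2^2(1-\xi_2)^2\\
&-\epsilon_c\,\frac{s\,p_T\,n_y}{M\Lambda^2}\big[(\lambda+\lambda')s_{23}X_1(1+\xi_1)-(\lambda-\lambda')s_{13}X_2(1-\xi_2)\big]\Big\}.
\end{aligned} \tag{17}
$$

The positive factor $\mathcal N$ depends only on $s$ and on whether the gluon is incoming.

**The coupling $\lambda$.** Set $\lambda'=0$. The terms $n_y\xi_i$ in Eq. (17) reproduce the interference given in Ref. [2], including its normalization, up to the overall sign convention. The term proportional to $n_y$ alone does not appear there. It is the only one that survives in the angular average

$$
\langle n_yh^\pm_c\rangle_\Omega=\mp\,\mathcal N\epsilon_c\,\frac{\lambda\,s\,p_T}{3M\Lambda^2}\ \frac{s_{12}(s_{23}-s_{13})}{|s_{13}s_{23}|}, \tag{18}
$$

where we used $s_{12}+s_{13}+s_{23}=M^2$.

Its absence explains why the integrated $p\bar p$ asymmetry was found to vanish in Ref. [2]. Without rapidity cuts, Eq. (18) integrates to zero for $q\bar q$, but it has fixed and opposite signs for $qg$ and $gq$. The $p\bar p$ asymmetry is then an integral of $(u_v-d_v)\,g$ against a weight of one sign, and no symmetry makes it vanish.

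Under $c\to\bar c$, the labels 1 and 2 are exchanged and $\epsilon_c$ changes sign. Under $\vec n\to\vec n\,'$, the $\xi_i$ change sign. With $\lambda'=0$, Eq. (17) is invariant under the combined operation. Equations (8)–(10) therefore still hold for each charge, but the T-odd terms of the two charges are opposite. The luminosities cancel in Eq. (11) as before, while the CP violating terms add.

Equations (17) and (18) give

$$
\begin{aligned}
\langle h_{qg}-h_{gq}\rangle_\Omega&=-\frac{4\mathcal N}{3stu}\,(t-u)(\bar s^2+M^4-tu),\\
\langle h_{qg}+h_{gq}\rangle_\Omega&=\frac{4\mathcal N}{3stu}\left[\bar s(\bar s^2+M^4)+tu(\bar s+4M^2)\right],
\end{aligned} \tag{19}
$$

$$
\langle n_y(h^\pm_{qg}-h^\pm_{gq})\rangle_\Omega=\pm\frac{\mathcal N}{3stu}\,\frac{\lambda\,s\,p_T}{M\Lambda^2}\left[s\bar s^2-tu(\bar s+2M^2)\right]. \tag{20}
$$

For any parton distributions, the leading-order signal is therefore

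$$
\mathcal R_1=-\frac{\lambda\,s}{2M\Lambda^2}\ \frac{\displaystyle\int\frac{dt}{tu}\ p_T\left[s\bar s^2-tu(\bar s+2M^2)\right]}{\displaystyle\int\frac{dt}{tu}\ |t-u|\,(\bar s^2+M^4-tu)} . \tag{21}
$$

The integrals run over the region allowed by a cut $p_T>p_0$. Both integrands are positive because $tu\le\bar s^2/4$, so the signal cannot cancel.

**Number of events.** The ratio of Eq. (20) to the second line of Eq. (19) is a partonic asymmetry of magnitude

$$
\tau=\frac{|\lambda|\,s\,p_T}{4M\Lambda^2}\ \frac{s\bar s^2-tu(\bar s+2M^2)}{\bar s(\bar s^2+M^4)+tu(\bar s+4M^2)} .
$$

The last factor decreases with $tu$. At $tu=\bar s^2/4$ it equals

$$
f(x)=\frac{3x^2+2x}{5x^2+4x+4},\qquad x=\bar s/M^2 .
$$

This function increases, since the numerator of $f'$ is $2x^2+24x+8$. The cut $p_T>p_0$ implies $s\ge s_0=(p_0+\sqrt{p_0^2+M^2})^2$. Throughout the accepted region, then,

$$
\tau\ \ge\ \tau_0\equiv\frac{|\lambda|\,s_0\,p_0}{4M\Lambda^2}\,f\!\left(\frac{s_0}{M^2}-1\right). \tag{22}
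$$

For $p_0\gg M$ this becomes $\tau_0\simeq\frac35|\lambda|\,p_0^3/(M\Lambda^2)$. The growth comes from a longitudinal $W$ in the new amplitude interfering with a transverse $W$ in the standard one, a mechanism known from diboson production [15].

Let $N_\pm$ be the numbers of events in a narrow bin of $s$. Let $D_\pm$ be the fraction of these events in which a quark or antiquark strikes a gluon of smaller $x$, minus the fraction in which the gluon has the larger $x$. By Eqs. (9) and (19), $D_\pm$ is measured by the denominators of $\mathcal R_1$. The signal in the numerators is $|D_\pm|$ times a weighted average of $\tau$.

At leading order the statistical error comes from the numerators. Every Born term in Eq. (17) has the form $(1\pm\xi)^2$ about an axis perpendicular to $\hat y$. Consequently

$$
\langle n_y^2\rangle=\frac{1/3+1/15}{4/3}=\frac3{10}
$$

for any mixture of channels. Combining the bins, the squared significance obeys

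$$
\chi^2\ \ge\ \frac{10}3\,\tau_0^2\,N_{\rm eff},\qquad N_{\rm eff}=\sum_{\rm bins}\frac4{(N_+D_+^2)^{-1}+(N_-D_-^2)^{-1}} . \tag{23}
$$

For $N$ events shared equally between the charges with a common $D$, this is $N_{\rm eff}=ND^2$. With $M=80.4$ GeV, $|\lambda|=1$ and $\Lambda=1$ TeV, Eqs. (22) and (23) give:

| $p_0$ (GeV) | $\tau_0$ | $N_{\rm eff}$ sufficient for one standard deviation |
|---|---|---|
| 30 | $5.0\times10^{-4}$ | $1.2\times10^6$ |
| 100 | $9.4\times10^{-3}$ | $3.4\times10^3$ |
| 200 | $6.4\times10^{-2}$ | $73$ |

The last column scales as $\Lambda^4/\lambda^2$. The bound holds bin by bin, so one may impose an upper cut on $s$ to stay within the linear approximation. The first row uses the $p_T$ cut of Ref. [2] and is of the same order as the estimate made there. The other rows show the gain from the harder cuts available at the LHC.

These numbers assume that the $W$ momentum is known. They do not include the statistical cost of the veto or of resolving the neutrino ambiguity.

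**The coupling $\lambda'$ and other interactions.** The $\lambda'$ term in Eq. (17) is the same for both charges, but it violates Eq. (8). It enters Eq. (11) multiplied by ratios of different luminosities, so Eqs. (21)–(23) do not apply to it. It is nevertheless detected, because Eq. (7) has the following converse.

> *Suppose that, for each charge and each $\eta$, the three luminosities in Eq. (6) are linearly independent functions of $Y$. Suppose also that the T-even parts of the $h^\pm_c$ are close to their Born values and obey Eq. (5). Then Eq. (7) holds for all samples and weights only if the T-odd parts obey Eq. (5) too.*

By CPT, the T-even parts obey Eq. (5) whenever the CP violating terms involve no absorptive phase. The statement therefore covers every small effect of this kind that has the form of Eq. (2).

We first show that the six Born functions are linearly independent at fixed $s$. Label a channel by the partons $(i,k)$ that play the roles $(1,2)$, and suppose that for constants $\alpha_{ik}$

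$$
\sum_{i\ne k}\alpha_{ik}\,|s_{ik}|\left[X_i^2(1+\xi_i)^2+X_k^2(1-\xi_k)^2\right]=0 .
$$

For $p_T\neq0$ no two parton directions are parallel, so the three functions $1+\xi_i^2$ are independent. The part even in $\vec n$ then gives $\sum_k(\alpha_{ik}+\alpha_{ki})|s_{ik}|=0$ for each $i$. These three equations force $\alpha_{ki}=-\alpha_{ik}$.

The odd part becomes $\sum_i\beta_iX_i^2\xi_i=0$, where $\beta_i=\sum_k\alpha_{ik}|s_{ik}|$ and $\sum_i\beta_i=0$. Now $X_i\xi_i=2M\,\vec k_i\cdot\vec n$, and the only linear relation among the $\vec k_i$ is $\sum_i\vec k_i=0$. Hence $\beta_iX_i$ is the same for all $i$. The sum $\sum_i1/X_i$ vanishes for at most two values of $t$, so $\sum_i\beta_i=0$ requires every $\beta_i$ to vanish. Finally, $\beta_a=\alpha_{ab}s+\alpha_{aj}|t|$ and $\beta_b=\alpha_{ba}s+\alpha_{bj}|u|$ vanish for all $t$ only if $\alpha=0$. This proves independence, which persists under small corrections.

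For each $\eta$, the $W^+$ samples therefore span a three-dimensional space. If all the determinants vanish, the $W^-$ samples lie in that space. Independence of the $W^-$ luminosities then gives

$$
h^-_{\bar c}(\vec n\,')=\sum_{c'}C_{cc'}\,h^+_{c'}(\vec n)
$$

with a matrix $C$ that does not depend on $t$ or $\vec n$. The T-even part of this equation forces $C=1$. The full equation is then Eq. (5), as claimed.

## 5. Conclusions

A CP symmetric initial state is not necessary for testing CP in $W$ plus jet production. Two projections of the $pp$ cross section each contain a single parton luminosity. This makes the ratios in Eq. (11) equal for $W^+$ and $W^-$, whatever the QCD phases. The more general relation, Eq. (7), uses no flavor symmetry between up and down quarks. Under the conditions stated above, it detects any CP violation that does not involve an absorptive phase.

Flavor-diagonal dimension-eight operators violate these relations. For the operator originally proposed for the Tevatron, the signal is independent of the parton distributions. An effective sample of a few thousand events with $p_T>100$ GeV reaches $\Lambda=1$ TeV at one standard deviation.

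An experimental analysis will also need the electroweak and power corrections and a treatment of the neutrino reconstruction in a real detector. We have not addressed these, nor the indirect bounds on Eq. (13) from electric dipole moments.

## References

[1] ATLAS Collaboration, Eur. Phys. J. C 86 (2026) 483, arXiv:2509.13759.

[2] S. Dawson and G. Valencia, Phys. Rev. D 52 (1995) 2717, hep-ph/9504209. Our comparisons refer to the arXiv text.

[3] K. Hagiwara, K. Hikasa and N. Kai, Phys. Rev. Lett. 52 (1984) 1076; V. Lyubovitskij, W. Vogelsang, F. Wunder and A. Zhevlakov, Phys. Rev. D 109 (2024) 114023.

[4] R. Frederix, K. Hagiwara, T. Yamada and H. Yokoya, Phys. Rev. Lett. 113 (2014) 152001.

[5] H. T. Li and G. Valencia, arXiv:1708.04402.

[6] F. Petriello and K. Şimşek, arXiv:2511.19617; Q. Situ and B. Yan, arXiv:2608.04437.

[7] T. Han and Y. Li, arXiv:0911.2933.

[8] M. Dittmar, Phys. Rev. D 55 (1997) 161.

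[9] J.-C. Peng, W.-C. Chang, R. McClellan and O. Teryaev, arXiv:1511.08932; E. Metodiev and J. Thaler, Phys. Rev. Lett. 120 (2018) 241602.

[10] I. Stewart, F. Tackmann and W. Waalewijn, Phys. Rev. Lett. 105 (2010) 092002; S. Alioli et al., Phys. Rev. D 109 (2024) 094009, Eq. (2).

[11] R. Boughezal, C. Focke, X. Liu and F. Petriello, Phys. Rev. Lett. 115 (2015) 062002.

[12] A. Banfi, J. Forshaw and J. Holguin, arXiv:2511.11799; T. Becher, P. Hager, M. Neubert and D. Schwienbacher, arXiv:2603.12383.

[13] C. Murphy, arXiv:2005.00059; H.-L. Li et al., arXiv:2005.00008.

[14] L. Dixon, hep-ph/9601359.

[15] G. Panico, F. Riva and A. Wulzer, arXiv:1708.07823.
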